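\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\opt{{\rm opt}}
\def\p{{\boldsymbol p}}
\def\bl{{\boldsymbol l}}
\def\A{{\mathcal A}}

\begin{document}
\title{Tight Upper Bounds on the Exponential Redundancy of Generalized Huffman Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the least upper bound on the $d$th exponential redundancy of an optimal binary prefix code when the probability of one input symbol is known. It covers every $d>-1$ and every value of the probability, both when the symbol is the most probable one and when its rank is unknown. In each case the bound is a maximum over an explicit finite set of sources. For the most probable symbol, these sources have at most three distinct nonzero probabilities. For a symbol of unknown rank, one source suffices if $d\le0$, and Fibonacci-like sources suffice if $d>0$. We also obtain a closed form for ordinary Huffman codes and an exponential version of Gallager's bound. The results carry over to Campbell's exponential-average length.
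\end{abstract}

\begin{IEEEkeywords}
Huffman codes, optimal prefix code, redundancy, R\'enyi entropy.
\end{IEEEkeywords}

\section{Introduction}

The average redundancy of a Huffman code \cite{Huff} lies in $[0,1)$, and more can be said once a symbol probability is known. Gallager \cite{Gall} proved the upper bound $p_1+0.0861$, where $p_1$ is the largest probability. After refinements such as \cite{John,CaDe}, Manstetten \cite{Mans} gave a method for finding the tight upper bound and carried it out for $p_1\ge1/127$. The tight lower bound is in \cite{MoAb}. For a symbol of unknown rank, Mohajer, Pakzad, and Kakhbod \cite{MPK} found both tight bounds, proving a conjecture of Ye and Yeung \cite{YeYe}.

Baer \cite{Baer1} took up the same questions for nonlinear objectives. His Theorem~1 gives tight bounds for maximum pointwise redundancy, the limiting member of a one-parameter family that also contains average redundancy. For the other members he later found the tight lower bound \cite{Baer2}, but the tight upper bound only in part. Here we find it for the whole family.

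Let $\p=(p_1,\dots,p_n)$, $n\ge2$, be a probability mass function with $p_1\ge\dots\ge p_n>0$. A binary prefix code with lengths $\bl=(l_1,\dots,l_n)$ exists if and only if $\sum_i2^{-l_i}\le1$. With $\lg=\log_2$ and $d>-1$, its \emph{$d$th exponential redundancy} is
$$R^d(\p,\bl)=\frac1d\lg\sum_i p_i^{1+d}2^{dl_i}.$$
This is nondecreasing in $d$. At $d=0$ it is defined by continuity and equals average redundancy. As $d\to\infty$ it tends to maximum pointwise redundancy, $\max_i(l_i+\lg p_i)$. Write $R^d_\opt(\p)$ for its minimum over prefix codes. For $p\in(0,1)$, the tight upper bounds are
$$\Omega_d(p)=\sup\{R^d_\opt(\p):p_1=p\},\qquad
\Omega'_d(p)=\sup\{R^d_\opt(\p):p_j=p\text{ for some }j\},$$
where the alphabet size is unrestricted. By monotonicity in $d$, both increase to the upper bound of \cite[Theorem~1]{Baer1} as $d\to\infty$.

The next section reviews what is known about these functions and previews our contributions, marked~($\star$). Section~\ref{ext} establishes properties of worst-case sources. Section~\ref{largest} determines $\Omega_d$, Section~\ref{arb} determines $\Omega'_d$, and Section~\ref{camp} applies the results to exponential-average length.

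\section{Objectives, Motivations, and Main Results}

\subsection{Redundancy given the largest probability ($\Omega_d$)}

\subsubsection*{\textbf{Prior and current results}}
In \cite{Baer1}, the cases $d>0$ and $d<0$ are bounded by the cases $d=\infty$ and $d=0$, respectively. The one later improvement we know of is \cite[Theorem~2]{Baer2}, which gives
\begin{equation}
\Omega_d(p)\le\Omega'_d(p)\le\min_{\lambda\in\{1,2,\dots\}}\left[\lambda+\frac1d\lg\left(p^{1+d}+\frac{2^d(1-p)^{1+d}}{(2^\lambda-1)^d}\right)\right].
\label{old}
\end{equation}
This is tight for $p\ge1/2$, but for $d>0$ it tends to the trivial bound $1$ as $p\to0$.

Theorem~\ref{thmV} gives $\Omega_d(p)$ exactly. A worst source has one symbol of vanishing probability and at most three other distinct probabilities, which range over a finite set specified by $p$ and $d$. Theorem~\ref{thm0} reduces the case $d=0$ to a closed form valid for all $p$. We know of no earlier statement of that formula, although its values for $p\ge1/127$ are those of \cite{Mans}. For quick estimates, Theorem~\ref{thmG} gives
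\begin{equation}
\Omega_d(p)\le G_d(p)\triangleq\lg\frac{d}{2^{1+d}-2}+\frac{1+d}{d}\lg\frac{2^{1+d}-1+(2^d-1)p}{1+d}
\tag{$\star$}
\end{equation}
whenever the last numerator is positive, and shows that $\Omega_d(p)\to G_d(0)$ as $p\to0$. For $d=1$ this limit is $\lg(9/8)\approx0.170$.

\subsection{Redundancy given an arbitrary probability ($\Omega'_d$)}

\subsubsection*{\textbf{Prior and current results}}
For $d<0$, Theorem~\ref{thmneg} shows that
\begin{equation}
\Omega'_d(p)=\frac1d\lg\left(2^d\max(p,1-p)^{1+d}+4^d\min(p,1-p)^{1+d}\right).
\tag{$\star$}
\end{equation}
This was known from \cite{Baer2} for $p\ge1/2$ and for $p$ below a threshold depending on $d$. The limit $d\to0$ is the upper bound of \cite{MPK}.

For $d>0$ this formula can fail. Theorem~\ref{thmpos} gives $\Omega'_d(p)$ as a maximum over $O(\log^2(2/p))$ sources whose probabilities follow a generalized Fibonacci recurrence. Ordinary Fibonacci sources are familiar from the problem of maximizing Huffman codeword length \cite{AbMc}. We do not claim that the finite sets in Theorems~\ref{thmV} and~\ref{thmpos} are minimal.

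\subsection{Exponential average ($L_a$)}

\subsubsection*{\textbf{Applications and current results}}
Campbell's objective \cite{Camp} is $L_a(\p,\bl)=\log_a\sum_ip_ia^{l_i}$. It arises in minimizing the probability of buffer overflow \cite{Humb}; further applications are surveyed in \cite{Baer1}. For $a>1/2$, its excess over a R\'enyi entropy is an exponential redundancy \cite{BlMc}. Corollary~\ref{cor} therefore gives the best upper bounds of the form considered in \cite[Corollary~2]{Baer1}.

\section{Extremal Sources}
\label{ext}

\subsection{Lists and code trees}

Throughout, let
$$\beta=1+d,\qquad a=2^d,\qquad \kappa=a^{1/\beta},\qquad f(x,y)=\kappa\,(x^\beta+y^\beta)^{1/\beta}.$$
Thus $2^\beta=2a$. We have $1<\kappa<2$ if $d>0$, and $\kappa<1$ if $d<0$. For $0\le x\le y$, the power mean inequality gives $2x\le f(x,y)\le2y$, and also $f(x,y)\ge x+y$ if $d\ge0$.

A \emph{list} $B$ consists of positive \emph{entries} $b_1\le\dots\le b_n$, in increasing order, and $x^{[k]}$ denotes $k$ copies of $x$. For $d\ne0$, let $C(B)$ be the best value of $\sum_ib_i^\beta a^{l_i}$, least if $d>0$ and greatest if $d<0$, over integer lengths satisfying the \emph{strict} inequality $\sum_i2^{-l_i}<1$. If $B$ sums to $1$, put
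$$\hat R^d(B)=\frac1d\lg C(B),$$
extended by continuity to $d=0$.

Strictness leaves room for one more codeword, so $\hat R^d(B)$ is the optimal redundancy of $B$ with a symbol of probability zero appended. Such vanishing symbols are a standard device for showing tightness \cite{MPK,Baer1}. The optimum is over finitely many full binary trees. It is therefore continuous in $d$ and in the entries, and an entry that reaches zero can be dropped.

We consider two problems. In the \emph{second}, a list is \emph{admissible} if it sums to $1$ and contains $p$. In the \emph{first}, it must also contain nothing larger than $p$. One copy of $p$ is \emph{marked}.

An incomplete code can be shortened, so $R^d_\opt(B)<\hat R^d(B)$. On the other hand, $\hat R^d(B)$ is the limit of $R^d_\opt$ when mass $\epsilon\downarrow0$ is moved from an unmarked entry to a new symbol. Hence $\Omega_d(p)$ and $\Omega'_d(p)$ are the suprema of $\hat R^d$ over the admissible lists of the first and second problems, and no finite source attains either one.

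We use two known facts about code trees.

\begin{itemize}
\item \emph{The generalized Huffman algorithm} \cite{HKT,Park,Humb}. Repeatedly replace two lightest nodes $x,y$ by a \emph{merged node} of weight $f(x,y)$. However ties are broken, the resulting tree is optimal. Unless stated otherwise, we run this on $B$ together with a zero and call the merged weights $z_1,\dots,z_n$. Thus $z_1=\kappa b_1$ and $C(B)=z_n^\beta$. If $d>0$, a merged node is heavier than its children, so nodes are merged in nondecreasing order.

\item \emph{The complete-tree property} \cite[Theorem~1]{Baer2}. Suppose $2^l+s$ nodes remain, $0\le s<2^l$, and merging the two lightest gives a weight at least that of the heaviest. This holds, for instance, if all the weights are within a factor of two. Then every new node can join the end of the queue, so the $2s$ lightest nodes finish at depth $l+1$ and the others at depth $l$.
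\end{itemize}

\subsection{Properties of extremal lists}

Fix $N\ge2/p+2$. By compactness, $\hat R^d$ has a maximum over admissible lists with at most $N$ entries. Call a maximizer with the fewest entries \emph{extremal}. It suffices to place the extremal lists in a set that does not depend on $N$.

A \emph{variation} is a change in the vector $(b_i^\beta)$ that fixes the marked entry and, in the first problem, all entries equal to $p$. It need not preserve the sum. If one run of the algorithm stays valid along a subspace of small variations, then $C$ is affine there. For $d>0$, call the value of an entry \emph{independent} if it is neither $p$ nor the weight of a merged node.

\subsubsection*{\textbf{Properties, Extremal Lists}}
\begin{lemma}
\label{basic}
Let $B$ be extremal for either problem, with $n$ entries.
\begin{enumerate}
\item[(a)] Let $d>0$. Suppose $B'$ has at most $n$ entries and is admissible, except that its sum may be less than $1$. If $C(B')\ge C(B)$, then $B'$ has $n$ entries and sum $1$.
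\item[(b)] Two unmarked entries can share a value $x$ only in the first problem, and only if $x>p/2$.
\item[(c)] Let $d\ne0$. There is no line of variations on which $C$ is constant near $B$. Hence there is no plane of variations on which $C$ is affine near $B$.
\item[(d)] Let $d>0$. There are at most two independent values, and there are two only if some merged node has weight $p$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) If the sum is less than $1$, pad $B'$ with zeros to $n$ entries and raise unmarked entries until it is admissible. In the first problem this is possible because $np\ge1$. It strictly increases $C$, contradicting maximality. If the sum is $1$, use the minimality of $n$.

(b) Otherwise, replacing $x,x$ by $2x$ gives a shorter admissible list. Since $(2x)^\beta a^l=2x^\beta a^{l+1}$, each code for that list yields an equally good code for $B$. So the shorter list has no smaller $\hat R^d$, a contradiction.

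(c) On such a line, the sum $\sum_i(b_i^\beta)^{1/\beta}$ is strictly concave if $d>0$ and strictly convex if $d<0$. So at some nearby point it is below $1$ or above $1$, respectively. Raising or lowering unmarked entries to restore the sum then strictly increases $\hat R^d$.

(d) Vary the independent values freely. Keep the entries equal to $p$ fixed, and let every other entry follow the merged node that it equals. This is well defined, since a merged node depends only on lighter entries. Two merged nodes of equal weight have four children of equal weight. By induction on weight, all equalities between nodes are therefore preserved, except possibly that between a merged node and $p$. Preserving that one is a single linear condition. The run then stays valid, and (c) applies.
\end{IEEEproof}

\subsubsection*{\textbf{Properties, Combining the Two Smallest Entries}}
\begin{lemma}
\label{merge}
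Suppose that $d\le0$, or that $d>0$ and $b_2\ge\kappa^2b_1$. Then replacing $b_1,b_2$ by the single entry $b_1+b_2$ does not decrease $\hat R^d$.
\end{lemma}

\begin{IEEEproof}
By continuity we may assume $d\ne0$. Scale so that $b_2=1$ and $b_1=x\le1$, and put $\xi=x^\beta$. Take an optimal code for the shorter list. Let $\ell$ be the length given to $1+x$, let $L$ be the greatest length, and put $c=a^{L-\ell}$. The Kraft sum is at most $1-2^{-L}$. We can code $B$ in two ways.

First, give $b_2$ length $\ell$ and $b_1$ length $L+1$. This changes the objective by $a^\ell\Delta_1$, where
$$\Delta_1=1+ac\xi-(1+x)^\beta.$$
Second, if $L>\ell$, take an entry $v\ge1$ of length $L$. Give $v$ and $b_2$ length $\ell+1$, and give $b_1$ length $L$. This changes the objective by $a^\ell[\Delta_2+(a-c)(v^\beta-1)]$, where
$$\Delta_2=2a-c(1-\xi)-(1+x)^\beta.$$
The term $(a-c)(v^\beta-1)$ is nonpositive for $d>0$ and nonnegative for $d<0$. So it suffices to find an available $\Delta_i$ with $d\Delta_i\le0$.

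\subsubsection{$d>0$}
The function $(1+a^2x^\beta)^{1/\beta}$ is convex. It is at most $1+x$ at $x=0$ and at $x=\kappa^{-2}$, where the comparison reads $2/\kappa\le1+\kappa^{-2}$. Thus $1+a^2\xi\le(1+x)^\beta$ under our hypothesis. If $c\le a$, then $\Delta_1\le0$. If $c\ge a^2$, then $\Delta_2\le2a-a^2-1\le0$.

\subsubsection{$d<0$}
Put $\nu=2a-1>0$. We claim that, for $0<x\le1$,
\begin{equation}
(1+x)^\beta-1\ \le\ \nu\xi^{1/a}\ \le\ \frac{a\nu\xi}{1-(1-a)\xi}\ \le\ a^2\xi.
\label{key}
\end{equation}
For the first inequality, note that $x^{-\beta/a}((1+x)^\beta-1)$ equals $\nu$ at $x=1$. Its derivative is nonnegative exactly when $(1+x)^{-d}\ge1+(1-a)x$. This holds at $x=0$ and $x=1$, and in between by concavity. The second inequality is equivalent to the weighted arithmetic--geometric mean inequality $a\xi^{-1/a}+(1-a)\ge\xi^{-1}$. The third holds because the denominator is at least $a$ and $\nu\le a^2$.

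If $L=\ell$, then (\ref{key}) gives $\Delta_1\ge0$. If $L>\ell$, it gives
$$(1-\xi)\Delta_1+a\xi\Delta_2=a\nu\xi-\bigl(1-(1-a)\xi\bigr)\bigl((1+x)^\beta-1\bigr)\ge0,$$
so one of $\Delta_1,\Delta_2$ is nonnegative.
\end{IEEEproof}

The next lemma is the main step for positive $d$.

\subsubsection*{\textbf{Properties, The Second Merge}}
\begin{lemma}
\label{second}
If $d>0$, an extremal list for either problem has $z_2>p$.
\end{lemma}

\begin{IEEEproof}
Suppose $z_2\le p$. As $z_2\ge b_1+b_2$, both $b_1$ and $b_2$ are unmarked, and $n\ge3$. Lemmas~\ref{basic}(b) and~\ref{merge} give $b_1<b_2<\kappa^2b_1$.

If $b_2>\kappa b_1$, replace $b_1,b_2$ by $b_2/\kappa,\kappa b_1$. The weights present after the first merge are unchanged and the sum decreases, contradicting Lemma~\ref{basic}(a). So $b_2\le\kappa b_1$. Then $2b_2\le z_2\le p$, and Lemma~\ref{basic}(b) gives $b_2<b_3$.

If $b_3<\kappa b_1$, then $b_3<z_2\le p$, and $b_1,b_2,b_3$ are three independent values, contradicting Lemma~\ref{basic}(d). If $b_3>\kappa b_1$, we can vary $b_1,b_2$ with $z_2=f(\kappa b_1,b_2)$ fixed, contradicting Lemma~\ref{basic}(c). Therefore
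$$b_1<b_2<b_3=\kappa b_1\triangleq t,\qquad z_2=f(b_2,t).$$
Now $b_1$ and $b_2$ are independent. By Lemma~\ref{basic}(d), some merged node has weight $p$, and every other entry is either $t$ or at least $z_2$. Let $j$ be the number of entries equal to $t$.

\subsubsection{$j=1$}
The third merge produces $f(t,z_2)$. Replace $b_1,b_2,b_3$ by $y,y$, where $(1+a)y^\beta=t^\beta+z_2^\beta$. Since $z_2\ge\kappa t$, we have $\kappa y\le z_2$. The first two merges for the new list therefore produce $f(y,\kappa y)=f(t,z_2)$, and $C$ is unchanged. This contradicts Lemma~\ref{basic}(a) provided that $2y\le b_1+b_2+b_3$. With $x=b_2/t\in[1/\kappa,1]$, that inequality is
$$2\left(1+\frac{a}{a+1}x^\beta\right)^{1/\beta}\le1+\frac1\kappa+x.$$
The left side is convex in $x$, so we need only check the endpoints. As $1/\kappa=2^{1/\beta}/2$, they read
\begin{equation}
\ln\frac{a+2}{a+1}\le\beta\ln\frac{1+2^{1/\beta}}{2},\qquad
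\ln\frac{2a+1}{a+1}\le\beta\ln\left(1+\frac{2^{1/\beta}}{4}\right).
\label{ends}
\end{equation}
All four expressions equal $\ln\frac32$ at $d=0$. Each right side has the form $\beta g(1/\beta)$ with $g$ convex, so it is convex in $d$. Their slopes at $d=0$ are
$$\ln\tfrac32-\tfrac23\ln2>-0.06\qquad\text{and}\qquad\ln\tfrac32-\tfrac13\ln2>0.17.$$
The first left side has derivative $-\ln2/(a+3+2/a)<-0.11$ for $0\le d\le1$. For $d\ge1$ it is at most $\ln\frac43$, while the first right side is at least $\ln\sqrt2$. The second left side has derivative $\ln2/(2a+3+1/a)<0.12$ for all $d\ge0$. This proves (\ref{ends}).

\subsubsection{$j\ge2$}
By Lemma~\ref{basic}(b), we are in the first problem and $t>p/2$. Then $z_3=2t>p$, so $z_2=p$ and $B=(b_1,b_2,t^{[j]},p^{[m]})$ for some $m\ge1$.

If $j=2$, consider $(2t/\kappa,p^{[m+1]})$, noting that $2t/\kappa=2b_1\le p$. After one merge it has the weights that $B$ has after three. Its sum differs from that of $B$ by $(b_1-b_2)+(p-2t)<0$, contradicting Lemma~\ref{basic}(a).

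Let $j\ge3$. After two merges the weights are $t^{[j]},p^{[m+1]}$, and the complete-tree property applies. Write their number as $2^l+s$ with $0\le s<2^l$. If $2s\le j$, all nodes of weight $p$ finish at depth $l$. The tree then stays optimal when $b_1$ and $b_2$ vary, with the copies of $t=\kappa b_1$ following. This contradicts Lemma~\ref{basic}(c).

If $2s>j$, all copies of $t$ finish at depth $l+1$. Replace three of them by $p$ and $3t-p$. The latter lies in $(t,p)$, because $p\ge b_2+t>3t/2$. The first two merges are unchanged, and the $2s-2\ge j-1$ lightest remaining nodes now finish at depth $l+1$. Hence $C$ changes by
$$a^l\left[p^\beta+a(3t-p)^\beta-3at^\beta\right]=a^{l+1}\left[2(p/2)^\beta+(3t-p)^\beta-3t^\beta\right]\ge0,$$
by convexity. The new list is shorter, contradicting Lemma~\ref{basic}(a).
\end{IEEEproof}

\section{Bounds Given the Largest Probability}
\label{largest}

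\subsection{The tight bound}

Given a list, set $u_0=0$ and $u_i=f(u_{i-1},b_i)$, so that $u_i^\beta=\sum_{h\le i}a^{i+1-h}b_h^\beta$. For $d\ne0$, let $\A_d(p)$ be the set of lists
$$B=(r^{[j]},t^{[k]},p^{[m]}),\qquad 0<r<t<p,\quad j,k\ge0,\quad m\ge1,$$
that sum to $1$, have $b_2>p/2$, and, if both $j$ and $k$ are positive, satisfy
\begin{equation}
\begin{cases}\kappa r\in\{t,p\},&d>0,\\ u_i\in\{t,p\}\text{ for some }i\ge1,&d<0.\end{cases}
\label{tie}
\end{equation}

This set is finite. Indeed, $b_2>p/2$ forces $n<2/p+1$. Given the multiplicities, the sum determines $B$ if $jk=0$, and otherwise confines $(r,t)$ to a line of negative slope. Each equation in (\ref{tie}) sets $c_1r^\beta+c_2t^\beta$ equal to a constant, with $c_1>0$. On the line, this function is strictly monotone if $c_2\le0$, and strictly convex or concave otherwise. So each equation has at most two solutions.

\subsubsection*{\textbf{Bounds, Largest Probability Known}}
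\begin{theorem}
\label{thmV}
For every $d>-1$ with $d\ne0$ and every $p\in(0,1)$,
$$\Omega_d(p)=\max_{B\in\A_d(p)}\hat R^d(B).$$
If $d>0$ and $B\in\A_d(p)$ has $2^l+s$ entries, $0\le s<2^l$, then
\begin{equation}
C(B)=a^l\Biggl\{\sum_ib_i^\beta+(a-1)\Biggl[\sum_{i\le2s}b_i^\beta+\min\bigl(ab_1^\beta,b_{2s+1}^\beta\bigr)\Biggr]\Biggr\}.
\label{formula}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Every member of $\A_d(p)$ is admissible, so it suffices to show that an extremal list $B$ belongs to $\A_d(p)$.

\subsubsection{$d>0$}
By Lemma~\ref{second}, the only merged weight that can be at most $p$ is $\kappa b_1$. Apply Lemma~\ref{basic}(d). If $\kappa b_1\ne p$, every entry is $b_1$, $\kappa b_1$, or $p$. If $\kappa b_1=p$, there is at most one value besides $b_1$ and $p$. So there are at most three values, and (\ref{tie}) holds if there are three.

It remains to check that $b_2>p/2$. If $b_2=b_1$, use Lemma~\ref{basic}(b). If $b_2=\kappa b_1$, then $2b_2=z_2>p$. Otherwise $b_2=p$ or $b_2>b_1=p/\kappa>p/2$.

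For (\ref{formula}), observe that every $B\in\A_d(p)$ has $b_1>p/2$, $b_2=p$, or $b_2=\kappa b_1>p/2$. In each case $z_2\ge p$. The complete-tree property, applied to the nodes $\kappa b_1,b_2,\dots,b_n$, then gives the formula.

\subsubsection{$d<0$}
Lemma~\ref{merge} gives $b_1+b_2>p$, so $b_2>p/2$. Let $J$ be the least $i\ge1$ with $u_i\ge b_{i+1}$, or $J=n$ if there is none. The first $J$ merges produce $u_1,\dots,u_J$. If $J<n$, the remaining weights are $u_J,b_{J+1},\dots,b_n$. They all lie in $[b_{J+1},2b_{J+1})$, because $u_{J-1}<b_J$ and $b_{J+1}>p/2$. The rest of the tree is thus complete.

Vary each distinct value below $p$, moving its copies together. The tree stays optimal provided that we preserve the equality between $u_J$ and a later entry, if there is one. That is at most one linear condition. It is automatic if the later entry equals $b_1$, for then $b_1=\dots=b_J$. By Lemma~\ref{basic}(c), there are at most two values $r<t$ below $p$, and two only if $u_J\in\{t,p\}$.
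\end{IEEEproof}

The lists with three values cannot be omitted. For $d=1$ and $p=0.38$, those with two values are $(0.31,0.31,p)$, $(0.24,p,p)$, and $((0.62/3)^{[3]},p)$. By (\ref{formula}), each has $C<1.347$. The list $(p/\sqrt2,\,0.62-p/\sqrt2,\,p)$ has $C=1.360\ldots$.

\subsection{Ordinary Huffman codes}

Let $h$ denote the binary entropy function.

\subsubsection*{\textbf{Bounds, Average Redundancy}}
\begin{theorem}
\label{thm0}
Write $\lceil1/p\rceil=2^l+s$ with $0\le s<2^l$, and let $r=1-(\lceil1/p\rceil-1)p$. Define
\begin{align*}
\Gamma&=l+r+\max\bigl(0,\,r+(2s-1)p\bigr)+(1-r)\lg p+r\lg r,\\
\Gamma_k&=\lambda-h(p)+(1-p)\left(2-\frac{2^{\lambda+1}-3}{k}-\lg k\right),\qquad\lambda=\lfloor\lg(k+1)\rfloor.
\end{align*}
Then $\Omega_0(p)$ is the largest of $\Gamma$ and the $\Gamma_k$ for integers $k$ with $(1-p)/p\le k<2(1-p)/p$.
\end{theorem}

\begin{IEEEproof}
Put $\varphi(x)=x\lg x$. In this proof, write the number of entries of a list as $n=2^l+s$ with $0\le s<2^l$. If $b_1+b_2\ge b_n$, the complete-tree property gives
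\begin{equation}
\hat R^0(B)=l+b_1+\sum_{i\le2s}b_i+\sum_i\varphi(b_i).
\label{avg}
\end{equation}
Hence $\Gamma$ is the value for $(r,p,\dots,p)$, and $\Gamma_k$ is the value for $(((1-p)/k)^{[k]},p)$.

Let $B$ be extremal. Lemma~\ref{merge} gives $b_1+b_2>p$. If two different values lay below $p$, we could shift mass between their two groups in either direction, contradicting the strict convexity of (\ref{avg}). So $B=(t^{[k]},p^{[m]})$ with $t<p$, and $t>p/2$ if $k\ge2$. It remains to exclude the possibility that $k,m\ge2$. Put $D=np-1=k(p-t)$.

\subsubsection{$D<p$}
For $1\le k'\le n-1$ and $\delta=D/k'$, formula (\ref{avg}) applies to $((p-\delta)^{[k']},p^{[n-k']})$. Apart from a constant, its value is
$$-\delta-\min(D,2s\delta)-D\int_0^1\varphi'(p-u\delta)\,du.$$
This is strictly convex in $\delta$, so only $k'=1$ or $k'=n-1$ can maximize it.

\subsubsection{$D\ge p$ and $k\le2s$}
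Here $k\ge3$. Consider $(\tau^{[k-2]},p^{[m+1]})$, where $\tau=(kt-p)/(k-2)\in(t,p]$. By (\ref{avg}), its value exceeds that of $B$ by
$$(\tau-t)+2\varphi(p/2)+(k-2)\varphi(\tau)-k\varphi(t),$$
which is positive by convexity.

\subsubsection{$D\ge p$ and $k>2s$}
The optimal code gives length $l+1$ to $2s+1$ copies of $t$, and length $l$ to all other entries. Keep these lengths. Replace one $p$ by $x$ and each $t$ by $\tau$, subject to $x+k\tau=p+kt$. The redundancy is strictly convex on the segment from $x=\tau$ to $x=2\tau$, and $B$ is an interior point. At both ends $p/2<\tau<p$. By (\ref{avg}) and $\varphi(2\tau)=2\varphi(\tau)+2\tau$, the values at the ends are $\hat R^0(\tau^{[k+1]},p^{[m-1]})$ and $\hat R^0(\tau^{[k+2]},p^{[m-1]})$. Both lists have at most $n+1\le N$ entries, and one of them improves on $B$.
\end{IEEEproof}

For fixed $\lambda$, $\Gamma_k$ is unimodal in $k$ with its peak at $(2^{\lambda+1}-3)\ln2$. Since $\lambda$ takes at most two values, at most four values of $k$ need be tried, however small $p$ is.

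\subsection{A Gallager-type bound}

The next proof uses a shifted Shannon code. Such codes were studied by Blumer and McEliece \cite{BlMc}, who also related their R\'enyi bounds to Gallager's. The constant $G_d(0)$ appears as $v(1+d)$ in Sason's work on a different problem \cite[Theorem~2]{Sason}.

\subsubsection*{\textbf{Bounds, Small Largest Probability}}
\begin{theorem}
\label{thmG}
Let $d>-1$, $d\ne0$, and suppose that $A\triangleq2a-1+(a-1)p$ is positive, as it always is for $d>0$. Then $\Omega_d(p)\le G_d(p)$. Moreover, for every such $d$, $\Omega_d(p)\to G_d(0)$ as $p\to0$.
\end{theorem}

\begin{IEEEproof}
\subsubsection{Upper bound}
Start with $l_i=\lfloor-\lg p_i\rfloor$, and write $x_i=p_i2^{l_i}$. While the Kraft sum is at least $1$, lengthen by one bit a codeword with the smallest $x_i$. Suppose the last step changes that value from $\tau$ to $2\tau$. At the end, every $x_i$ lies in $[\tau,2\tau]$, and the Kraft sum lies in $[1-p/(2\tau),1)$.

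On $[\tau,2\tau]$, the chord of $x^\beta$ is $(2a-1)\tau^dx-2(a-1)\tau^\beta$. Since $\sum_i2^{-l_i}x_i=1$, we obtain for $d>0$
\begin{equation}
\sum_ip_i^\beta a^{l_i}=\sum_i2^{-l_i}x_i^\beta\le A\tau^d-2(a-1)\tau^\beta,
\label{chord}
\end{equation}
and the reverse inequality for $d<0$. The right side has its maximum if $d>0$, or its minimum if $d<0$, at $\tau=dA/(2\beta(a-1))$. Its value there is $2^{dG_d(p)}$.

\subsubsection{Limit}
The function $g(\tau)=(2a-1)\tau^d-2(a-1)\tau^\beta$ equals $1$ at $\tau=1/2$ and at $\tau=1$. So its critical point $\tau^*$, where $g=2^{dG_d(0)}$, lies between them. As $p\to0$, we can choose integers $l$ and $k\in[(1-p)/p,2(1-p)/p)$ with $2^l/k\to\tau^*$. Put $t=(1-p)/k$ and $s=k+1-2^l$. The source $(t^{[k]},p)$, with no zero appended, has a complete optimal tree. Its objective is
$$a^l\bigl[p^\beta+(k+2s(a-1))t^\beta\bigr]\to g(\tau^*).$$
Together with the upper bound, this proves the limit.
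\end{IEEEproof}

Letting $d\to0$ in $G_d(p)$ gives Gallager's bound $p+1-\lg e+\lg\lg e$.

\section{Bounds Given an Arbitrary Probability}
\label{arb}

\subsection{Negative $d$}

As in \cite{MPK}, we treat a dominant symbol by splitting it off.

\subsubsection*{\textbf{Bounds, Arbitrary Probability Known, $d\le0$}}
\begin{theorem}
\label{thmneg}
For $-1<d\le0$ and $p\in(0,1)$, $\Omega'_d(p)$ is the value of $\hat R^d$ on the list with entries $p$ and $1-p$. For $d<0$ this is
$$\frac1d\lg\left(a\max(p,1-p)^\beta+a^2\min(p,1-p)^\beta\right).$$
\end{theorem}

\begin{IEEEproof}
By continuity we may assume $d<0$. The value of $C$ on two entries $v,w$ is
$$K(v,w)=\max(av^\beta+a^2w^\beta,\ a^2v^\beta+aw^\beta).$$
We use three facts.
\begin{enumerate}
\item[(i)] A list of sum $S$ has $C\ge aS^\beta$, as the lengths $\lfloor\lg(S/b_i)\rfloor+1$ show.
\item[(ii)] If $x\le y\le z$ and $v\in\{x,y,z\}$, then
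$$az^\beta+a^2y^\beta+a^3x^\beta\ge K(v,x+y+z-v).$$
Indeed, let $w\le w'$ be the other two numbers. By (\ref{key}), $(w+w')^\beta\le w'^\beta+a^2w^\beta$. So each term of the maximum defining $K$ is at most a sum that pairs $a,a^2,a^3$ with $x^\beta,y^\beta,z^\beta$ in some order. The largest such sum is the left side.
\item[(iii)] The function $K(v,1-v)$ is symmetric about $1/2$ and has derivative $a\beta[(2v)^d-(1-v)^d]$ on $(0,1/2)$. Hence it increases on $(0,1/3]$, and its maximum is $K(1/3,2/3)=(4/3)^d$.
\end{enumerate}

We prove by induction on $n\ge2$ that a list of sum $S$ containing $p$ has $C(B)\ge K(p,S-p)$. The case $n=2$ is immediate, and by homogeneity we may take $S=1$. Run the \emph{ordinary} Huffman algorithm on $B$ and a zero until three nodes $x\le y\le z$ remain. Any of them that exceeds $2x$ is an entry. The following cases cover all possibilities.

\subsubsection{$z>x+y$}
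Give the entry $z$ length $1$. If it is marked, (i) gives $C(B)\ge ap^\beta+a^2(1-p)^\beta=K(p,1-p)$. Otherwise induction gives $C(B)\ge az^\beta+aK(p,1-z-p)$. Since $z>1/2$, this is the left side of (ii) for the numbers $z,p,1-z-p$, and so it is at least $K(p,1-p)$.

\subsubsection{$y>2x$}
Give the entries $z$ and $y$ lengths $1$ and $2$. By (i), $C(B)\ge az^\beta+a^2y^\beta+a^3x^\beta$. If $y$ or $z$ is marked, apply (ii). Otherwise $p\le x\le1/3$, and (ii) and (iii) give $C(B)\ge K(x,1-x)\ge K(p,1-p)$.

\subsubsection{$y\le2x$ and $z\le x+y$}
We use Gallager's telescoping argument \cite{Gall}. A merge of $x'\le y'$ contributes $(x'+y')(1-h(x'/(x'+y')))\le y'-x'$ to the average redundancy. The merges already made therefore contribute at most $x$ in total, and
$$\hat R^d(B)\le\hat R^0(B)\le3x+2y+z+x\lg x+y\lg y+z\lg z.$$
The right side is convex on the polygon defined by this case. The vertices are proportional to $(1,1,1)$, $(1,1,2)$, $(1,2,2)$, and $(1,2,3)$, with values $\lg(4/3)$, $0.25$, $0.278\ldots$, and $0.207\ldots$. Thus $C(B)\ge(4/3)^d$, and (iii) completes the proof.
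\end{IEEEproof}

\subsection{Positive $d$}

Define two infinite sequences
$$\Phi=(p,\ p,\ \kappa p,\ \dots),\qquad\Psi=(p/\kappa,\ p,\ p,\ \dots),$$
in which every later term is $f$ of the two terms before it. A \emph{Fibonacci list} is built in three steps.
\begin{enumerate}
\item Take the first $M\ge1$ terms of $\Phi$ or of $\Psi$, and add one arbitrary entry $q>0$.
\item Let $F_0\le F_1$ be the last two weights merged when the algorithm is run on these entries and a zero. Set $F_{i+1}=f(F_{i-1},F_i)$ for $i\ge1$.
\item Add the entries $F_1,\dots,F_T$, where $T\ge0$.
\end{enumerate}
Adding $F_1$ changes the last merged pair from $(F_0,F_1)$ to $(F_1,F_2)$, and so on. The finished list therefore has $C=F_{T+2}^\beta$.

At each step of the algorithm, the sorted weights are nondecreasing functions of the entries. So the sum of the list is strictly increasing in $q$, and each choice of sequence, $M$, and $T$ gives at most one list of sum $1$. As $f(x,y)\ge x+y$, such a list has $M,T=O(\log(2/p))$.

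\subsubsection*{\textbf{Bounds, Arbitrary Probability Known, $d>0$}}
\begin{theorem}
\label{thmpos}
For $d>0$ and $p\in(0,1)$,
$$\Omega'_d(p)=\frac{1+d}{d}\lg\max F_{T+2},$$
where the maximum is over the Fibonacci lists that contain $p$ and sum to $1$.
\end{theorem}

\begin{IEEEproof}
We show that an extremal list $B$ for the second problem is a Fibonacci list. Write the nodes other than the root in the order merged,
$$0=x_1<x_2\le\dots\le x_{2n},\qquad z_i=f(x_{2i-1},x_{2i}).$$
For $1\le i\le n-1$, call the pair $(x_{2i},x_{2i+1})$ \emph{junction} $i$. It is \emph{tight} if its weights are equal and \emph{slack} otherwise.

\subsubsection{Counting slack junctions}
By Lemma~\ref{basic}(b), the unmarked entries are distinct. The $z_i$ are distinct too. Otherwise, the first equality $z_i=z_{i+1}$ would require four children of equal weight. At most two of them are entries, so two earlier merged nodes would be equal.

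Three nodes can therefore share a weight only if they are the marked entry, an unmarked entry, and a merged node. By Lemma~\ref{second}, the merged node is $z_1$. Call this situation a \emph{triple}. In it, $b_1=p/\kappa$ and junction~1 is slack.

The run stays valid under small variations that preserve all equalities among the nodes having the weight of a tight junction. This costs one linear equation per tight junction, and one more if there is a triple. There are $n-1$ unmarked entries and $n-1$ junctions. By Lemma~\ref{basic}(c), at most one junction is slack, not counting junction~1 when there is a triple.

\subsubsection{Removing the tail}
Suppose $n\ge3$ and the last junction is tight. It contains an entry, which we may take to be $x_{2n-1}$. Since $z_{n-1}>x_{2n-2}$, we have $x_{2n}=z_{n-1}$. Deleting that entry leaves a list whose nodes are $x_1,\dots,x_{2n-2}$, and the deleted entry equals the last of these.

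Repeating, we find that $B$ arises by steps 2 and 3 from a list $B'$ with $n'\ge2$ entries, where either $n'=2$ or junction $n'-1$ is slack. It remains to show that $B'$ has the form in step~1.

\subsubsection{Identifying $B'$}
If $n'=2$, write $B'=(b,b')$. Then $F_1=\max(\kappa b,b')$ and $F_2=z_2>p$. So $p\in\{b,b',\kappa b\}$, and $B'$ has the required form with $M=1$.

Let $n'\ge3$, and suppose there is no triple. Junctions $1,\dots,n'-2$ are tight. The first consists of two entries, which must both equal $p$. Each later one contains one entry and one merged node. Merged nodes occur in order, so junction $i\ge2$ has weight $z_{i-1}=f(x_{2i-3},x_{2i-2})$. The entries in these junctions are thus the first $n'-1$ terms of $\Phi$, and one further entry remains.

Finally, let $n'\ge3$ and suppose there is a triple. Since $F_1\ge z_2>p$, the list $B'$ contains $p/\kappa,p,p$. This settles the case $n'\le4$. If $n'\ge5$, junctions $2,\dots,n'-2$ are tight. No two nodes lighter than $p$ are equal, so $x_4\ge p$, and the triple occupies positions $3,4,5$ or $4,5,6$. The latter would make junction~3 slack, so $x_3=x_4=x_5=p$. As before, each junction $i$ with $3\le i\le n'-2$ contains $z_{i-1}$ and an equal entry. This yields the first $n'-1$ terms of $\Psi$, and again one further entry remains.
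\end{IEEEproof}

For example, let $d=1$ and $p=1/3$. The list $(1/3,2/3)$ has $C=4/3$. The Fibonacci list $(q,1/3,\sqrt2\,q)$ with $q=2/(3+3\sqrt2)$ has $C=1.359\ldots$. So Theorem~\ref{thmneg} does not extend to positive $d$.

\section{Bounds on Exponential-Average Problems}
\label{camp}

Let $a>1/2$ with $a\ne1$, and put $d=\lg a$ and $\alpha=1/(1+d)$. Define
$$H_\alpha(\p)=\frac1{1-\alpha}\lg\sum_ip_i^\alpha,\qquad\hat p_i=\frac{p_i^\alpha}{\sum_kp_k^\alpha}=p_i^\alpha\,2^{(\alpha-1)H_\alpha(\p)},$$
and let $L_a^\opt(\p)$ be the minimum of $L_a(\p,\bl)$ over prefix codes.

\subsubsection*{\textbf{Bounds, Exponential-Average Length}}
\begin{corollary}
\label{cor}
For every source and every $j$,
$$L_a^\opt(\p)-H_\alpha(\p)<\Omega_d(\hat p_1)\qquad\text{and}\qquad L_a^\opt(\p)-H_\alpha(\p)<\Omega'_d(\hat p_j),$$
with the right sides given by Theorems~\ref{thmV}, \ref{thmneg}, and~\ref{thmpos}. Neither can be replaced by a smaller function of the same argument.
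\end{corollary}

\begin{IEEEproof}
Substitution gives $L_a(\p,\bl)-H_\alpha(\p)=R^d(\hat\p,\bl)$, as in \cite{BlMc,Baer1}. The map $\p\mapsto\hat\p$ is a bijection on probability mass functions that preserves the order of the probabilities.
\end{IEEEproof}

Tightness here refers to $\hat p_j$. We do not treat the problem in which $p_j$ and $H_\alpha(\p)$ are prescribed separately.

Consider Benford's distribution, $p_i=\log_{10}(1+1/i)$ for $1\le i\le9$, with $a=2$. It has $H_{1/2}(\p)=3.026\ldots$ and $\hat p_1=0.1922\ldots$. The upper bound on $L_2^\opt$ is $3.910\ldots$ in \cite{Baer1} and $3.863\ldots$ in \cite{Baer2}. From the same information, the closed form $G_1(p)=\lg((3+p)^2/8)$ already gives $L_2^\opt<3.376$. The true value is $3.099\ldots$.

\end{document}
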